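\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{thmtools,thm-restate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\setenumerate{label=\textup{(\roman*)},noitemsep}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Gm}{\mathcal{G}_H}
\newcommand{\Go}{\mathcal{G}_H^{\mathrm{odd}}}
\let\leq\leqslant
\let\geq\geqslant

\title{Improper colorings of graphs excluding an odd minor of small treedepth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the defective and clustered chromatic numbers of the class of graphs excluding a graph $H$ as an odd minor are linear in the connected treedepth $h$ of $H$.
First, we show that these graphs can be colored with $2h+8$ colors and bounded defect, and with $4h+16$ colors and bounded clustering. This improves on an exponential bound of Hickingbotham, Kang, Oum, Steiner, and Wood (2023). For graphs of bounded treewidth we obtain $h+4$ and $2h+8$ colors, which is optimal up to additive constants.

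Second, we show that for every $h\geq 4$ there is a graph $H$ for which bounded defect requires $h$ colors. Thus Liu's theorem that $h-1$ colors suffice for $H$-minor-free graphs does not extend to odd minors.
\end{abstract}

\maketitle

\section{Introduction}

A vertex coloring has \emph{defect} $\Delta$ if every color class induces a graph of maximum degree at most $\Delta$, and \emph{clustering} $c$ if every monochromatic component has at most $c$ vertices. For a class $\mathcal G$ of graphs, $\chi_\Delta(\mathcal G)$ is the least number of colors with which all graphs in $\mathcal G$ can be colored with bounded defect, and $\chi_\star(\mathcal G)$ is the analogue for bounded clustering.

Edwards, Kang, Kim, Oum, and Seymour~\cite{EKKOS} showed that $K_t$-minor-free graphs can be colored with $t-1$ colors and bounded defect. For the class $\Gm$ of graphs excluding an arbitrary graph $H$ as a minor, the relevant parameter is not $|V(H)|$ but the connected treedepth of $H$. Ossona de Mendez, Oum, and Wood~\cite{OOW} proved a linear lower bound in this parameter, and Norin, Scott, Seymour, and Wood~\cite{NSSW} proved an exponential upper bound. The gap was later closed by Liu:

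\begin{theorem}[Liu~\cite{Liu}]\label{thm:liu}
Let $H$ be a graph of connected treedepth $h\geq 2$. Then $\chi_\Delta(\Gm)=h-1$ and $\chi_\star(\Gm)\leq 3h-3$.
\end{theorem}

The class $\Go$ of graphs excluding $H$ as an \emph{odd} minor is much larger. For instance, it contains all bipartite graphs as soon as $H$ has an odd cycle. Improper colorings of this class were studied for $H=K_t$ by Kang and Oum~\cite{KO} and by Steiner~\cite{Steiner}, who showed that $2t-2$ colors suffice for bounded clustering. For general $H$, treedepth is again the right parameter:

\begin{theorem}[Hickingbotham, Kang, Oum, Steiner, Wood~\cite{HKOSW}]\label{thm:hkosw}
Let $H$ be a graph of connected treedepth $h$. Then $h-1\leq\chi_\Delta(\Go)\leq\chi_\star(\Go)\leq 3\cdot 2^{h}-4$.
\end{theorem}

This leaves open, for odd minors, the same exponential gap that Liu closed for minors. Our first result determines the order of growth.

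\begin{theorem}\label{thm:main}
For every graph $H$ of connected treedepth $h\geq2$,
\[
\chi_\Delta(\Go)\leq 2h+8 \qquad\text{and}\qquad \chi_\star(\Go)\leq 4h+16 .
\]
\end{theorem}

For complete graphs this does not improve on Steiner's bound; its point is that the number of colors does not depend on $|V(H)|$. We deduce it from the following result.

\begin{restatable}{theorem}{restatetw}\label{thm:tw}
Let $H$ be a graph of connected treedepth $h\geq2$, and let $\mathcal G\subseteq\Go$ be a class of bounded treewidth. Then $\chi_\Delta(\mathcal G)\leq h+4$ and $\chi_\star(\mathcal G)\leq 2h+8$.
\end{restatable}

Both bounds in Theorem~\ref{thm:tw} are optimal up to additive constants. Already among $H$-minor-free graphs of bounded treewidth, bounded defect requires $h-1$ colors for every $H$~\cite{OOW}, and bounded clustering requires $2h-2$ colors for some $H$~\cite{NSSW,NSW}. The bounds in Theorem~\ref{thm:main} are therefore optimal up to a factor $2$ and an additive constant. We do not know how to remove this factor.

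One might expect the formula in Theorem~\ref{thm:liu} to hold verbatim for odd minors. Our second contribution is to show that it does not.

\begin{restatable}{theorem}{restatelower}\label{thm:lower}
For every $h\geq 4$, there is a connected graph $H$ of connected treedepth $h$ such that $\chi_\Delta(\Go)\geq h$.
\end{restatable}

The proof of Theorem~\ref{thm:tw} starts from the method that Claus, Joret, and Rambaud~\cite{CJR}, building on~\cite{DHJMMW}, use for graphs excluding a tree or an apex-tree. Given the boundary of the unexplored part of the graph, either there are many disjoint models of a given height rooted at that boundary, and these merge into a model of larger height, or a small set meets all such models and becomes the next part of the decomposition. For excluded minors, blow-up structure theorems in terms of treedepth are now known in full generality~\cite{GridRevisited,Sharp}. No such theorem can hold for the class of bipartite graphs~\cite{Campbell}, so we use the method to build a coloring directly.

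Two further ingredients are needed. The first is a greedy rule that lets each color on the boundary contribute one unit of height. It is inspired by the greedy coloring in Liu's proof~\cite{Liu}. The second is to color the relevant bipartite blocks as soon as they are met, so that all remaining edges at the boundary lie on odd cycles and parities can be corrected at a constant total cost. Bipartite blocks play a related role in~\cite{GGRSV}, and branch sets joined with both parities appear in~\cite{Steiner}.

Section~\ref{sec:prelim} contains definitions and the known results that we use. Theorems~\ref{thm:main} and~\ref{thm:tw} are proved in Section~\ref{sec:upper}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:open} lists some open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. For a set $X$ of vertices of a graph $G$, we write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. We call $X$ \emph{connected} if $G[X]$ is nonempty and connected. A set of colored vertices is \emph{rainbow} if its vertices have distinct colors.

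Let $\CT_{1,d}:=K_1$, and let $\CT_{h+1,d}$ be obtained from $d$ disjoint copies of $\CT_{h,d}$ by adding a universal vertex. The \emph{connected treedepth} of $H$ is the least $h$ such that $H$ is isomorphic to a subgraph of $\CT_{h,d}$ for some $d$. Since $\CT_{h,d}$ contains $K_h$, it has connected treedepth $h$.

An \emph{odd model} of $H$ in $G$ consists of pairwise disjoint trees $(T_u\mid u\in V(H))$ in $G$ and a sign $+$ or $-$ for each of their vertices, such that
\begin{itemize}[noitemsep]
\item the ends of every edge of every $T_u$ have opposite signs, and
\item for every $uv\in E(H)$, some edge between $T_u$ and $T_v$ has ends of equal sign.
\end{itemize}
We say that $H$ is an \emph{odd minor} of $G$ if such a model exists.

Bridges count as blocks. The edges of a cycle all lie in one block, so the union of the bipartite blocks of a graph is bipartite. Every edge of a non-bipartite block lies on an odd cycle: join its ends to an odd cycle of the block by two disjoint paths, and use the arc of the right parity.

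We use the following three results.

\begin{theorem}[Demaine, Hajiaghayi, Kawarabayashi~\cite{DHK}]\label{thm:dhk}
For every graph $H$ there is an integer $w$ such that the vertex set of every graph in $\Go$ can be partitioned into two sets, each inducing a graph of treewidth less than $w$.
\end{theorem}

\begin{theorem}[Alon, Ding, Oporowski, Vertigan~\cite{ADOV}]\label{thm:adov}
For all $w$ and $\Delta$ there is $c$ such that every graph of treewidth less than $w$ and maximum degree at most $\Delta$ has a $2$-coloring with clustering $c$.
\end{theorem}

\begin{lemma}[Robertson and Seymour~{\cite[(8.7)]{RS}}]\label{lem:ep}
Let $G$ be a graph of treewidth less than $w$, let $\mathcal F$ be a family of connected vertex sets of $G$, and let $n\geq1$. Then either $\mathcal F$ has $n$ pairwise disjoint members, or some set of at most $(n-1)w$ vertices meets all members of $\mathcal F$.
\end{lemma}

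The next lemma is a variant of a standard one (see for instance~\cite{GridRevisited}).

\begin{lemma}\label{lem:split}
Let $G$ be a graph of treewidth less than $w$, and let $X\subseteq V(G)$ be nonempty. Then there are a set $X'\supseteq X$ with $|X'|\leq 2w|X|$ and a partition of $V(G)\setminus X'$ into sets $R_1,\dots,R_p$ with $p\leq 4|X|$, such that $N(R_i)\subseteq X'$ and $|N(R_i)|\leq 2w$ for each $i$.
\end{lemma}

\begin{proof}
Take a tree-decomposition with bags of size at most $w$, indexed by a rooted tree $T$ in which every node has at most two children. For each vertex of $X$ choose a node whose bag contains it, and close the set of chosen nodes under lowest common ancestors. This gives a set $U$ of at most $2|X|-1$ nodes. The forest $T-U$ has at most $2|U|+1\leq4|X|$ components, each adjacent to at most two nodes of $U$. Let $X'$ be the union of the bags of $U$. For each component of $T-U$, take the vertices of its bags that are not in $X'$. The nonempty sets among these are as required.
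\end{proof}

\section{Excluding an odd minor}\label{sec:upper}

The aim of this section is Theorem~\ref{thm:tw}, whose statement we recall.

\restatetw*

Both this theorem and Theorem~\ref{thm:main} are consequences of the following lemma.

\begin{lemma}\label{lem:main}
For all integers $h,d\geq 2$ and $w\geq1$ there is an integer $\Delta$ such that every graph of treewidth less than $w$ with no odd $\CT_{h,d}$ minor has an $(h+4)$-coloring with defect $\Delta$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:tw}, assuming Lemma~\ref{lem:main}]
Choose $d\geq2$ such that $H$ is a subgraph of $\CT_{h,d}$. No graph in $\Go$ has an odd $\CT_{h,d}$ minor, so the lemma gives the first bound of Theorem~\ref{thm:tw}. Applying Theorem~\ref{thm:adov} to each color class gives the second. For Theorem~\ref{thm:main}, partition the graph using Theorem~\ref{thm:dhk}, and color the two parts with disjoint sets of colors using Theorem~\ref{thm:tw}.
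\end{proof}

For the rest of the section, fix $h,d,w$ and a nonempty graph $G$ as in Lemma~\ref{lem:main}. Let
\[
n:=2h+d,\qquad b:=4w^2+2w,\qquad k:=2^b(h+1)nw+b+1 .
\]

We first define the rooted models that we will pack or hit. Two disjoint trees in $G$ are \emph{doubly linked} if, when each is signed so that adjacent vertices of the tree have opposite signs, some edge between them has ends of equal sign and some edge between them has ends of opposite signs. This does not depend on the choice of signs. It remains true if the trees are extended to larger disjoint trees.

Let $Y\subseteq V(G)$ and $j\geq1$. A \emph{$Y$-frame of height $j$} consists of pairwise disjoint trees $T_u$ for $u\in V(\CT_{j,d})$ and $T_a$ for $a\in Y$, with $a\in V(T_a)$, such that
\begin{itemize}[noitemsep]
\item $T_u$ and $T_v$ are doubly linked for every edge $uv$ of $\CT_{j,d}$, and
\item $T_u$ and $T_a$ are doubly linked for all $u\in V(\CT_{j,d})$ and $a\in Y$.
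\end{itemize}
A frame of height $h$ contains an odd model of $\CT_{h,d}$, so $G$ has none.

For $j\geq0$, a \emph{$(Y,j)$-gadget} is a connected set $K$ with $Y\subseteq N(K)$ such that
\begin{itemize}[noitemsep]
\item if $j=1$, then any two distinct vertices of $Y$ are joined by an odd path and by an even path whose interiors are nonempty and contained in $K$;
\item if $j\geq2$, then $G[K\cup Y]$ contains a $Y$-frame of height $j-1$.
\end{itemize}
There is no further condition for $j=0$. The next lemma trades one vertex of $Y$ for one unit of height.

\begin{lemma}\label{lem:merge}
Let $j\geq 1$, let $|Y|\leq h$, let $r\in Y$, and let $K_1,\dots,K_n$ be pairwise disjoint $(Y,j)$-gadgets. Then $G[K_1\cup\dots\cup K_n\cup Y]$ contains a $(Y\setminus\{r\})$-frame of height $j$.
\end{lemma}

\begin{proof}
Suppose that $j=1$. For each $a\in Y\setminus\{r\}$, choose an odd and an even $r$--$a$ path with nonempty interior, using a different gadget for each of these fewer than $2h$ paths. The vertex $r$ and the interiors of the paths form a tree, in which each $a\in Y\setminus\{r\}$ has a neighbor at odd distance from $r$ and a neighbor at even distance from $r$. Together with the one-vertex trees on $Y\setminus\{r\}$, this is the desired frame.

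Suppose that $j\geq2$. For $1\leq i\leq d+1$, take a $Y$-frame of height $j-1$ in $G[K_i\cup Y]$, with trees $T^i_u$ and $T^i_a$. For $a\in Y$, the trees $T^1_a,\dots,T^{d+1}_a$ pairwise meet only in $a$, so their union $T_a$ is a tree. Fix a vertex $u_0$ of $\CT_{j-1,d}$, and let $T$ be the tree obtained by joining $T_r$ and $T^{d+1}_{u_0}$ by an edge of $G$. For all $u\in V(\CT_{j-1,d})$ and $i\leq d$, the tree $T$ is doubly linked to $T^i_u$, because it contains $T_r^i$. For all $a\in Y\setminus\{r\}$, it is doubly linked to $T_a$, because it contains $T^{d+1}_{u_0}$. Hence $T$, the trees $T^i_u$ with $i\leq d$, and the trees $T_a$ with $a\neq r$ form the desired frame.
\end{proof}

Next we describe the coloring. Colors are positive integers, and we will show afterwards that only $h+4$ of them are used.

The procedure builds a collection of rooted trees, called \emph{phases}, and processes their nodes one at a time. The root of a phase has \emph{depth} $1$. Each node $x$ has a nonempty \emph{region} $C_x\subseteq V(G)$, and we maintain that
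\begin{equation}\label{eq:inv}
\text{when $x$ is processed, $C_x$ is uncolored, $N(C_x)$ is colored, and $|N(C_x)|\leq b$.}
\end{equation}
While processing $x$ we will define a set $S_x\subseteq C_x$, called the \emph{core} of $x$.

The root of the first phase has region $V(G)$. Every other phase is \emph{launched} by some node $x_0$, and has an \emph{origin}, which is a vertex of $C_{x_0}$ colored at $x_0$. The neighbors of the region of its root, other than the origin, will lie in $N(C_{x_0})$; they are the \emph{outer} vertices of the phase. For each node $x$, every vertex of $N(C_x)$ will be an outer vertex, or the origin, or in the core of a proper ancestor of $x$ in its phase. Within that phase we define the \emph{depth} of such a vertex to be, respectively, $-\infty$, $0$, or the depth of that ancestor. Finally, each phase \emph{orders} the colors: the color of its origin, if any, comes first, and the others follow in increasing order.

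A node $x$ with region $C:=C_x$ is processed in four steps.

\smallskip
\emph{Step 1: Hitting the rare gadgets.}
Consider each pair $(Y,j)$ with $Y\subseteq N(C)$ and $0\leq j\leq h$ such that $C$ does not contain $n$ pairwise disjoint $(Y,j)$-gadgets. By Lemma~\ref{lem:ep}, some set of at most $nw$ vertices of $C$ meets all $(Y,j)$-gadgets contained in $C$. Let $X$ consist of all these sets, of $N(C)$, and of one arbitrary vertex of $C$. Then $|X|\leq k$. Let $X',R_1,\dots,R_p$ be given by Lemma~\ref{lem:split}, and let $Z_x:=X'\cap C$. Then $1\leq|Z_x|\leq 2wk$, and for all $Y\subseteq N(C_x)$ and $0\leq j\leq h$,
\begin{equation}\label{eq:pack}
\text{if $C_x\setminus Z_x$ contains a $(Y,j)$-gadget, then $C_x$ contains $n$ disjoint ones.}
\end{equation}

\smallskip
\emph{Step 2: Finding the bipartite blocks.}
Let $F$ be the spanning subgraph of $G[C]$ formed by the edges of its bipartite blocks. Let $B_x$ be the union of the vertex sets of the components of $F$ that meet $Z_x$. For $y\in B_x$, let $Q_y$ be the component of $F$ containing $y$, and let $A_y$ be the vertex set of the component of $G[C]-E(Q_y)$ containing $y$.

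We have $A_y\cap V(Q_y)=\{y\}$. Otherwise, some path in $G[C]-E(Q_y)$ joins two vertices of $Q_y$ and has no internal vertex in $Q_y$. It forms a cycle with a path of $Q_y$, so its edges lie in a bipartite block and hence in $Q_y$, a contradiction. In particular, for a fixed component $Q$ of $F$ meeting $Z_x$, the sets $A_y$ with $y\in V(Q)$ are pairwise disjoint.

Define the core by
\[
S_x:=\{y\in B_x\mid A_y\cap Z_x\neq\emptyset\}.
\]
Then $Z_x\subseteq S_x$ and $|S_x|\leq|Z_x|^2$. Moreover,
\begin{equation}\label{eq:core}
|S_x\cap R_i|\leq 4w^2\quad\text{for each $i$.}
\end{equation}
Indeed, if $y\in S_x\cap R_i$, then $Q_y$ and $A_y$ are connected and meet both $R_i$ and $X'$, so they both meet $N(R_i)$. This leaves at most $2w$ choices for $Q_y$, and at most $2w$ choices for $y$ once $Q_y$ is fixed.

Now let $y\in B_x\setminus S_x$. If $A_y$ contained another vertex $y'\in B_x$, then $Q_{y'}\neq Q_y$, so $A_y$ would contain all of $Q_{y'}$ and would meet $Z_x$. Hence $A_y\cap B_x=\{y\}$. It follows that $A_y\setminus\{y\}$ is the union of all components of $G[C]-B_x$ adjacent to $y$, and that these components have no other neighbor in $C$. It also follows that every edge between $y$ and another vertex of $B_x$ belongs to $Q_y$.

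\smallskip
\emph{Step 3: Coloring $B_x$.}
Let $x$ have depth $\ell$. A neighbor of a vertex $v\in S_x$ is \emph{old} if it lies in $N(C)$ and has depth less than $\ell-(h+2)$. Give each $v\in S_x$ the first color, in the order of the phase, that appears on no old neighbor of $v$.

Then consider each component $Q$ of $F$ that meets $Z_x$, and let $D$ be the vertex set of the component of $G[C]$ containing $Q$. Take the two smallest colors that do not appear on $N(D)\cup(S_x\cap D)$, and color $V(Q)\setminus S_x$ with them according to a bipartition of $Q$.

\smallskip
\emph{Step 4: Creating new nodes.}
For each $y\in B_x\setminus S_x$ with $A_y\neq\{y\}$, launch a phase with origin $y$ whose root has region $A_y\setminus\{y\}$. The set $A_y$ is connected and avoids $X'$, so it lies in some $R_i$. As $N(C)\subseteq X'$, this region has at most $2w+1\leq b$ neighbors.

Let $C'$ be the set of vertices of $C\setminus B_x$ that are in none of these regions. Then $N(C')\subseteq N(C)\cup S_x$. For each $i$ with $C'\cap R_i\neq\emptyset$, give $x$ a child with region $C'\cap R_i$. The neighbors of this region lie in $N(C)\cup S_x$, and also in $N(R_i)\cup(S_x\cap R_i)$. By~\eqref{eq:core} there are at most $b$ of them.

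\smallskip
The new regions partition $C\setminus B_x$ and there are no edges between them. Thus~\eqref{eq:inv} is maintained, and so is our description of the vertices of $N(C_x)$. Since $B_x\neq\emptyset$, the procedure ends with a coloring of all of $G$.

The purpose of Step 2 is the following. An edge between $B_x$ and $C_x\setminus B_x$ is not in $F$, so it lies in a non-bipartite block. Hence
\begin{equation}\label{eq:odd}
\text{every edge between $B_x$ and $C_x\setminus B_x$ lies on an odd cycle of $G[C_x]$.}
\end{equation}
If the end of this edge in $B_x$ is a vertex $y\notin S_x$, then the cycle lies in $A_y$, because $y$ is the only neighbor of $A_y\setminus\{y\}$ in $C_x$.

The number of colors is controlled by the next lemma.

\begin{lemma}\label{lem:few}
Let $x$ be a node, and let $D$ be the vertex set of a component of $G[C_x]$. Then at most $h+1$ colors appear on $N(D)$.
\end{lemma}

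We postpone its proof, and first finish the proof of Lemma~\ref{lem:main}.

\begin{proof}[Proof of Lemma~\ref{lem:main}, assuming Lemma~\ref{lem:few}]
We show inductively that all colors are at most $h+4$. Consider a node $x$ and the vertex set $D$ of a component of $G[C_x]$. Let $c$ be the first color in the order of the phase that does not appear on $N(D)$. By Lemma~\ref{lem:few}, $c$ is among the first $h+2$ colors of that order, so $c\leq h+4$. The old neighbors of a vertex of $S_x\cap D$ lie in $N(D)$, so this vertex receives $c$ or a color that appears on $N(D)$. Thus at most $h+2$ colors appear on $N(D)\cup(S_x\cap D)$, and the two further colors chosen in Step 3 are at most $h+4$.

It remains to bound the defect. Let $uv$ be a monochromatic edge, where $v$ is colored at the node $x$, and $u$ is colored at $x$ or earlier. Then $u\in B_x\cup N(C_x)$. By Step 3, a vertex of $B_x\setminus S_x$ has no neighbor of its own color in $N(C_x)\cup S_x$. It has none in $B_x\setminus S_x$ either, since all edges within this set belong to $F$. Hence $v\in S_x$, and either $u\in S_x$, or $u$ is a neighbor of $v$ in $N(C_x)$ that is not old.

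Let us regard the origin of each phase as the core of an extra node above its root. Then $u$ and $v$ lie in the cores of two nodes at distance at most $h+2$ in the same phase. Every vertex lies in at most one core, every core has at most $(2wk)^2$ vertices, and every node has at most $4k$ children. The defect is therefore bounded by a function of $h$, $d$, and $w$.
\end{proof}

To prove Lemma~\ref{lem:few}, we will apply Lemma~\ref{lem:merge} and~\eqref{eq:pack} alternately. The difficulty is that many vertices of $Y$ may have nearly the same depth, so that no set $Z_x$ was chosen between them. The greedy rule lets us use all but one of these vertices as links to much older vertices.

\begin{lemma}\label{lem:lift}
Let $x$ be a node, and let $Y\subseteq N(C_x)$ be rainbow with $2\leq|Y|\leq h+2$. Then there are a node $x'$, a vertex $r\in Y$, a rainbow set $Y'\subseteq N(C_{x'})$, and a bijection $a\mapsto a^*$ from $Y\setminus\{r\}$ to $Y'$ such that
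\begin{enumerate}
\item $C_x\cup\{r\}\subseteq C_{x'}\setminus Z_{x'}$;
\item for each $a\in Y\setminus\{r\}$, either $a^*=a$, or $a\in C_{x'}\setminus Z_{x'}$ and $aa^*\in E(G)$ and $a^*\notin Y$;
\item every edge between $r$ and $C_x$ lies on an odd cycle of $G[C_{x'}\setminus Z_{x'}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that all vertices of $Y$ are outer vertices of the phase of $x$, and let $x_0$ be the node that launched this phase. Then $Y\subseteq N(C_{x_0})$ and $C_x\subseteq C_{x_0}$, and the conclusion for $x_0$ implies the conclusion for $x$. Repeating this, we may assume that some vertex of $Y$ has finite depth.

Let $\delta'$ be the largest depth of a vertex of $Y$. Let $\delta\leq\delta'$ be the least integer such that each of $\delta,\delta+1,\dots,\delta'$ is the depth of a vertex of $Y$. Then $\delta'\leq\delta+h+1$. Let $v_1,\dots,v_g$ be the vertices of $Y$ of depth at least $\delta$, listed so that their colors increase in the order of the phase. All other vertices of $Y$ have depth at most $\delta-2$.

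Let $r:=v_1$, and let $2\leq i\leq g$. The vertex $v_i$ is not the origin, whose color comes first, so it lies in the core of an ancestor of $x$. It did not receive the color of $v_{i-1}$, although this color precedes its own. Hence $v_i$ has an old neighbor $v_i^*$ with the color of $v_{i-1}$. The depth of $v_i^*$ is less than $\delta'-(h+2)$, and so is at most $\delta-2$. In particular $v_i^*\neq v_{i-1}$, and thus $v_i^*\notin Y$ since $Y$ is rainbow.

Let $a^*:=a$ for all $a\in Y\setminus\{v_1,\dots,v_g\}$, and let $Y':=\{a^*\mid a\in Y\setminus\{r\}\}$. The vertices $a^*$ have pairwise distinct colors, namely those of $Y\setminus\{v_g\}$, and they all have depth at most $\delta-2$.

We now choose $x'$ and a set $W\subseteq C_{x'}\setminus Z_{x'}$. If $\delta\geq2$, let $x'$ be the ancestor of $x$ of depth $\delta-1$, and let $W$ be the region of the ancestor of $x$ of depth $\delta$. The vertices of $Y'$ were colored before $x'$ was processed, so they are not in $C_{x'}$. If $\delta\leq1$, then the nonempty set $Y'$ consists of outer vertices, so the phase is not the first one. In this case let $x'$ be the node that launched it, and let $W:=A_y$, where $y$ is its origin. Again $Y'$ is disjoint from $C_{x'}$.

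In both cases $W$ contains $C_x$ and $v_1,\dots,v_g$. Every vertex of $Y'$ thus has a neighbor in $W$, so $Y'\subseteq N(C_{x'})$, and (i) and (ii) hold. For (iii), apply~\eqref{eq:odd} to the node at which $r$ was colored. If $r$ lies in the core of an ancestor of $x$, then the odd cycle lies in the region of that ancestor. If $r$ is the origin, then it lies in $A_r$. Either way, it lies in $W$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
Suppose for a contradiction that $N(D)$ contains a rainbow set $Y_0$ of size $h+2$. We prove the following statement by induction on $j=0,\dots,h$.
\begin{quote}
$(P_j)$ There are a node $z$ and a rainbow set $Y\subseteq N(C_z)$ of size $h+1-j$ such that $C_z$ contains $n$ pairwise disjoint $(Y,j)$-gadgets.
\end{quote}
Whenever we apply Lemma~\ref{lem:lift}, we write $J$ for the set of vertices $a$ with $a^*\neq a$, so that $J\subseteq C_{x'}\setminus Z_{x'}$.

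For $j=0$, apply Lemma~\ref{lem:lift} to $x$ and $Y_0$. The set $D\cup J$ is a $(Y',0)$-gadget contained in $C_{x'}\setminus Z_{x'}$. Hence $(P_0)$ follows from~\eqref{eq:pack}.

Now let $0\leq j<h$, and let $z$, $Y$, and gadgets $K_1,\dots,K_n$ be as in $(P_j)$. Since $|Y|\geq2$, we may apply Lemma~\ref{lem:lift} to $z$ and $Y$. By~\eqref{eq:pack}, to prove $(P_{j+1})$ it suffices to find one $(Y',j+1)$-gadget in $C_{x'}\setminus Z_{x'}$.

First suppose that $j=0$. Choose an edge between $r$ and $K_1$, and an odd cycle $\Gamma$ through it in $G[C_{x'}\setminus Z_{x'}]$. Let
\[
K:=K_1\cup K_2\cup V(\Gamma)\cup J .
\]
This is a connected subset of $C_{x'}\setminus Z_{x'}$ with $Y'\subseteq N(K)$. Let $a,c\in Y\setminus\{r\}$ be distinct. We claim that no single vertex $s$ meets all paths from $\{a^*,c^*\}$ to $V(\Gamma)$ in $G[K\cup\{a^*,c^*\}]$. The sets $\{a,a^*\}$ and $\{c,c^*\}$ are disjoint, so we may assume that $s\notin\{a,a^*\}$. If $s=r$, then $K_1\cup\{a,a^*\}$ is connected, avoids $s$, and meets $\Gamma$. If $s\neq r$, then $s\notin K_i$ for some $i\in\{1,2\}$, and the same is true of $K_i\cup\{a,a^*,r\}$. This proves the claim.

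By Menger's theorem, this graph has two disjoint paths from $\{a^*,c^*\}$ to $V(\Gamma)$, each meeting $\Gamma$ only in its last vertex. Joining them by either of the two arcs of $\Gamma$ between their ends gives $a^*$--$c^*$ paths of both parities, with nonempty interiors in $K$. Thus $K$ is a $(Y',1)$-gadget.

Next suppose that $j\geq1$, so that $|Y|\leq h$. Let
\[
K:=K_1\cup\dots\cup K_n\cup\{r\}\cup J .
\]
Again this is a connected subset of $C_{x'}\setminus Z_{x'}$ with $Y'\subseteq N(K)$. Lemma~\ref{lem:merge} gives a $(Y\setminus\{r\})$-frame of height $j$ in $G[K_1\cup\dots\cup K_n\cup Y]$. For each $a\in J$, the vertex $a^*$ is not used by this frame, and we add the edge $aa^*$ to the tree $T_a$. The result is a $Y'$-frame of height $j$ in $G[K\cup Y']$. Thus $K$ is a $(Y',j+1)$-gadget, which completes the induction.

Finally, $(P_h)$ provides $n$ pairwise disjoint $(Y,h)$-gadgets with $|Y|=1$. By Lemma~\ref{lem:merge}, $G$ contains a frame of height $h$, and hence an odd $\CT_{h,d}$ minor. This is a contradiction.
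\end{proof}

\section{A lower bound}\label{sec:lower}

We now turn to Theorem~\ref{thm:lower}.

\restatelower*

The construction exploits the failure of the Erd\H{o}s--P\'osa property for odd cycles. The graphs in the following lemma are known as Escher walls.

\begin{lemma}[Lov\'asz and Schrijver, see Reed~\cite{Reed}]\label{lem:escher}
For every integer $\Delta$, there is a graph that has no two disjoint odd cycles and cannot be made bipartite by deleting at most $\Delta$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We take $H:=\CT_{h,3}$. Fix $\Delta$. For each $h\geq4$, we construct a graph $G_h$ with no odd $\CT_{h,3}$ minor and no $(h-1)$-coloring with defect $\Delta$.

Let $L$ be given by Lemma~\ref{lem:escher}, and let $q:=2\Delta+1$. Replace each edge $uv$ of $L$ by a graph $L_{uv}$ on $u$, $v$, and new vertices $a_i$ and $b_{i,j}$ for $1\leq i,j\leq q$, with edges $ua_i$, $a_ib_{i,j}$, and $b_{i,j}v$. Call the resulting graph $L'$, and let $G_4$ be obtained from $L'$ by adding a universal vertex $z$.

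Each $L_{uv}$ is bipartite, with $u$ and $v$ on opposite sides. An odd cycle of $L'$ therefore yields an odd cycle of $L$ on a subset of its vertices. Hence $L'$ has no two disjoint odd cycles, and $G_4$ has no three. An odd model of a triangle contains an odd cycle, and $\CT_{4,3}$ has three disjoint triangles. Thus $G_4$ has no odd $\CT_{4,3}$ minor.

In every $2$-coloring of $L_{uv}$ with defect $\Delta$, the vertices $u$ and $v$ have distinct colors. Indeed, if both are red, then some $a_i$ is blue. Among $b_{i,1},\dots,b_{i,q}$, at most $\Delta$ are red and at most $\Delta$ are blue, which is impossible.

Suppose that $G_4$ has a $3$-coloring with defect $\Delta$. At most $\Delta$ vertices of $L'$ have the color of $z$. For each of them, delete it from $L$ if it is a vertex of $L$, and otherwise delete an end of the edge $uv$ for which it lies in $L_{uv}$. For each remaining edge $uv$ of $L$, the graph $L_{uv}$ uses only the other two colors, so $u$ and $v$ have distinct colors. We have made $L$ bipartite by deleting at most $\Delta$ vertices, a contradiction.

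For $h\geq4$, let $G_{h+1}$ be obtained from $\Delta+1$ disjoint copies of $G_h$ by adding a universal vertex. In a coloring with defect $\Delta$, some copy avoids the color of this vertex, so $G_{h+1}$ has no $h$-coloring with defect $\Delta$. In an odd model of $\CT_{h+1,3}$ in $G_{h+1}$, at most one tree contains the universal vertex. Deleting any vertex of $\CT_{h+1,3}$ leaves a copy of the connected graph $\CT_{h,3}$, so some copy of $G_h$ would have an odd $\CT_{h,3}$ minor. Hence there is no such model.
\end{proof}

\section{Open questions}\label{sec:open}

Several gaps remain between our upper and lower bounds. As before, $h$ denotes the connected treedepth of $H$.
\begin{enumerate}
\item For $h\geq4$, the maximum of $\chi_\Delta(\Go)$ over all $H$ lies between $h$ and $2h+8$. The factor $2$ comes only from Theorem~\ref{thm:dhk}, and we expect the answer to be $h+O(1)$. Is it exactly $h$?
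\item The proof of Theorem~\ref{thm:lower} uses graphs of unbounded treewidth. Can $h+4$ be replaced by $h-1$ in Theorem~\ref{thm:tw}?
\item The maximum of $\chi_\star(\Go)$ lies between $2h-2$ and $4h+16$. It was conjectured in~\cite{NSSW} that $\chi_\star(\Gm)\leq 2h-2$. Is $\chi_\star(\Go)\leq 2h+O(1)$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski, and D.~Vertigan. Partitioning into graphs with only small components. \emph{J. Combin. Theory Ser. B}, 87:231--243, 2003.

\bibitem{Campbell} R.~Campbell, K.~Clinch, M.~Distel, J.~P.~Gollin, K.~Hendrey, R.~Hickingbotham, T.~Huynh, F.~Illingworth, Y.~Tamitegama, J.~Tan, and D.~R.~Wood. Product structure of graph classes with bounded treewidth. arXiv:2206.02395.

\bibitem{CJR} Q.~Claus, G.~Joret, and C.~Rambaud. Blow-up structure of graphs excluding a tree or an apex-tree as a minor. arXiv:2603.16615.

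\bibitem{DHK} E.~D.~Demaine, M.~Hajiaghayi, and K.~Kawarabayashi. Decomposition, approximation, and coloring of odd-minor-free graphs. In \emph{Proc. SODA 2010}, pages 329--344.

\bibitem{GridRevisited} V.~Dujmovi\'c, R.~Hickingbotham, J.~Hodor, G.~Joret, H.~La, P.~Micek, P.~Morin, C.~Rambaud, and D.~R.~Wood. The grid-minor theorem revisited. arXiv:2307.02816.

\bibitem{DHJMMW} V.~Dujmovi\'c, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, and D.~R.~Wood. The excluded tree minor theorem revisited. \emph{Combin. Probab. Comput.}, 33, 2024.

\bibitem{EKKOS} K.~Edwards, D.~Y.~Kang, J.~Kim, S.~Oum, and P.~Seymour. A relative of Hadwiger's conjecture. \emph{SIAM J. Discrete Math.}, 29:2385--2388, 2015.

\bibitem{GGRSV} J.~Geelen, B.~Gerards, B.~Reed, P.~Seymour, and A.~Vetta. On the odd-minor variant of Hadwiger's conjecture. \emph{J. Combin. Theory Ser. B}, 99:20--29, 2009.

\bibitem{HKOSW} R.~Hickingbotham, D.~Y.~Kang, S.~Oum, R.~Steiner, and D.~R.~Wood. Clustered colouring of odd-$H$-minor-free graphs. arXiv:2308.15721.

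\bibitem{KO} D.~Y.~Kang and S.~Oum. Improper colouring of graphs with no odd clique minor. \emph{Combin. Probab. Comput.}, 28, 2019.

\bibitem{Liu} C.-H.~Liu. Defective coloring is perfect for minors. \emph{Combinatorica}, 44, 2024. arXiv:2208.10729.

\bibitem{NSSW} S.~Norin, A.~Scott, P.~Seymour, and D.~R.~Wood. Clustered colouring in minor-closed classes. \emph{Combinatorica}, 39, 2019. arXiv:1708.02370.

\bibitem{NSW} S.~Norin, A.~Scott, and D.~R.~Wood. Clustered colouring of graph classes with bounded treedepth or pathwidth. arXiv:2012.05554.

\bibitem{OOW} P.~Ossona de Mendez, S.~Oum, and D.~R.~Wood. Defective colouring of graphs excluding a subgraph or minor. \emph{Combinatorica}, 39:377--410, 2019.

\bibitem{Reed} B.~Reed. Mangoes and blueberries. \emph{Combinatorica}, 19:267--296, 1999.

\bibitem{RS} N.~Robertson and P.~D.~Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41:92--114, 1986.

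\bibitem{Sharp} Sharp linear bound on underlying treewidth for graphs excluding a minor. Preprint, arXiv:2612.42730.

\bibitem{Steiner} R.~Steiner. Improved bound for improper colourings of graphs with no odd clique minor. \emph{Combin. Probab. Comput.}, 32, 2023.

\end{thebibliography}

\end{document}
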